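# Principal component projection in input-sparsity time with a dimension-free additive term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin and Sidford solve principal component projection and regression to high precision in time $\tilde O(N+\sqrt{N\,d\,\mathrm{sr}(A)}\,\kappa/\gamma)$, where $N=\mathrm{nnz}(A)$. We reduce the second term by the factor $\sqrt{\kappa d/r}$, where $r\le d$ is the effective dimension at the threshold. We also obtain time $\tilde O(N+r^\omega+r^2/\gamma^2)$, whose additive term has no polynomial dependence on $n$, $d$ or $\kappa$. For every matrix and most thresholds this improves to $\tilde O(N+r^\omega+r^2/\gamma)$, and the exact spectral projector can be applied to high precision in time $\tilde O(N+r^3)$.

## 1. Problem and results

Let $A\in\mathbb R^{n\times d}$ have $N$ nonzero entries and no zero row or column. Let $H=A^\top A$ have eigenvalues $\lambda_1\ge\dots\ge\lambda_d$, and let $P_t$ project onto its eigenvectors with eigenvalue at least $t$. We are given a threshold $0<\lambda\le\lambda_1$ and $\gamma,\epsilon,\delta\in(0,1)$.

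- **Projection (PCP).** Given $v$, output a vector within $\epsilon\|v\|$ of $f(H)v$, for some $f:[0,\infty)\to[0,1]$ that equals $0$ on $[0,(1-\gamma)\lambda]$ and $1$ on $[(1+\gamma)\lambda,\infty)$. This implies the three conditions defining PCP in [JS19].
- **Regression (PCR).** Normalize $\lambda_1\in[1/2,1]$ as in [JS19]. Given $b$, output $x$ with $\|(I-P_{(1-\gamma)\lambda})x\|\le\epsilon\|b\|$ and $\|Ax-b\|\le\min_y\|AP_{(1+\gamma)\lambda}y-b\|+\epsilon\|b\|$.

We count exact arithmetic operations. The notation $\tilde O$ hides factors polylogarithmic in $N$, $\kappa=\lambda_1/\lambda$, $1/\gamma$, $1/\delta$ and the inverse accuracy. Define

$$F=\frac{\|A\|_F^2}{\lambda}=\mathrm{sr}(A)\,\kappa,\qquad r=\sum_j\frac{\lambda_j}{\lambda_j+\lambda},\qquad D(\tau)=\sum_j\frac{\lambda_j}{|\lambda_j-\lambda|+\tau\lambda}.$$

Here $r$ is the usual effective dimension, and $D(\tau)$ measures how crowded the spectrum is near $\lambda$. Termwise comparison gives, for $0<\tau\le1$,

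$$\tfrac12\le r\le\min(d,F),\qquad r/2\le D(\tau)\le 2r/\tau. \tag{1}$$

### Previous bounds

Frostig, Musco, Musco and Sidford [FMMS16] reduced both problems to $\tilde O(\gamma^{-2})$ ridge regressions. Allen-Zhu and Li [AL17] improved this to $\tilde O(\gamma^{-1})$. The best high-precision bounds I know that avoid computing the principal components are the following.

| Method | Time, up to logarithms |
|---|---|
| [AL17] with accelerated SVRG | $(N+\sqrt{NdF})/\gamma$ |
| [AL17] with sketched ridge solvers in the style of [DMY24, DS25] | $r^\omega+(N+r^2)/\gamma$ |
| Jin and Sidford [JS19] | $N+\sqrt{NdF\kappa}/\gamma$ |

Here $\omega$ is any feasible matrix multiplication exponent. I have not seen the second line stated, but I treat it as known; [DMY24] suggests this application. Only the third line is nearly linear in $N$ when $\gamma$ is small.

Subspace iteration multiplies $N$ by the block size, and forming $H$ by dense multiplication costs $O(nd^{\omega-1})$ for $n\ge d$. Sketch-and-solve methods [MA18] and quantum-inspired methods [BT23] depend polynomially on $1/\epsilon$.

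### New results

**Theorem 1.** PCP and PCR can be solved with probability $1-\delta$ in either of the following times:

$$\text{(a)}\quad \tilde O\Big(r^\omega+\frac1\gamma\min_{\gamma\le\tau\le1}\big[\tau N+r\,D(\tau)\big]\Big),$$

$$\text{(b)}\quad \tilde O\Big(\frac1\gamma\min_{\gamma\le\tau\le1}\big[\tau N+\sqrt{F\min(r,N/r)}\;D(\tau)\big]\Big).$$

Variant (b) does not use fast matrix multiplication. Neither variant needs to know $r$ or $D$.

**Corollary 2 (every instance).** Both problems can be solved in time

$$\tilde O\big(N+\sqrt{NrF}/\gamma\big),$$

and also in time

$$\tilde O\big(N+r^\omega+(\sqrt N+r)\,r/\gamma\big)\le\tilde O\big(N+r^\omega+r^2/\gamma^2\big).$$

The first bound is never worse than that of [JS19], and its second term is smaller by the factor $\sqrt{\kappa d/r}$. Together, the two bounds dominate every line of the table.

**Corollary 3 (every matrix, most thresholds).** Fix $A$, $\gamma$ and $0<\lambda_0\le\lambda_1/2$. Each of the following holds for 99% of the thresholds $\lambda\in[\lambda_0,2\lambda_0]$.

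1. Both problems can be solved in time $\tilde O(N+r^\omega+r^2/\gamma)$, and in time $\tilde O(N+r\sqrt{rF}/\gamma)$.
2. With no gap parameter given, $P_\lambda v$ can be computed to error $\epsilon\|v\|$ in time $\tilde O(N+r^3)$.

Two examples, both with $\tau=\gamma$, show the size of the gain.

- **Evenly spaced spectrum in $(0,1]$, with $\lambda=1/2$ and $\gamma\ge1/d$.** Then $D(\gamma)=\tilde O(d)$. The time drops from $N+\sqrt N\,d/\gamma$ to $N+d^2/\gamma$. It is nearly linear once $N\ge d^2/\gamma$, rather than $N\ge d^2/\gamma^2$.
- **Power law $\lambda_j=j^{-a}$ with fixed $a>1$, projecting onto the top $k$ components.** Then $\gamma\asymp1/k$, $r\asymp k$ and $D(\gamma)=\tilde O(k)$. The time drops from $N+\sqrt{Nd}\,k^{a+1}$ to $N+k^3$. The ridge reductions cost at least $Nk$.

If $\kappa=O(1)$ and a constant fraction of all $d$ eigenvalues lie within $O(\gamma\lambda)$ of $\lambda$, our bound only matches that of [JS19].

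### Method and credit

As in [JS19], rational approximation reduces PCP to logarithmically many shifted linear systems. We solve these systems in three steps.

1. We reduce them to a symmetric matrix $K$ of dimension $\tilde O(r)$ and norm at most $1$. This matrix is never formed.
2. We build an unbiased estimator of $K$ whose cost does not grow with $n$ or $d$. Its noise is small on eigenvectors with eigenvalue near zero.
3. We use a nested averaging iteration that damps noise at eigenvalue $x$ at rate about $|x|+\tau$. The usual strong monotonicity analysis gives only the rate $\tau$. This step replaces $r/\tau$ by $D(\tau)$.

Several ingredients are borrowed:

- two-sided sketching combined with the Woodbury identity [DMY24, DS25];
- sampled matrix products [DKM06];
- estimating sampling scores by random projection [SS11], along a decreasing sequence of regularizations [KLMMS14];
- the extragradient step [K76], with restarted averaging as in [LYL+21];
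- variance reduction and proximal acceleration for nonsymmetric systems [PB16, JS19].

## 2. Conventions and standard tools

Rescale $A$ so that $\lambda=1$. A scalar added to a matrix means that multiple of $I$. To treat both variants together, put

$$\text{(a)}\ \ \mathcal P=r^\omega,\ \ \mathcal T=r^2;\qquad\qquad\text{(b)}\ \ \mathcal P=0,\ \ \mathcal T=\sqrt{\min(N,r^2)\,rF}.$$

In both cases $\mathcal T\ge\min(N,r^2)\ge r/2$. We will prove, for every power of two $\tau\in[\gamma,1]$, the time bound

$$\tilde O\Big(\mathcal P+\frac{\tau N+\mathcal T D(\tau)/r}{\gamma}\Big).\tag{2}$$

Theorem 1 follows by running all these values of $\tau$ in parallel and returning the first answer.

"With high probability" (whp) means with failure probability $\delta'$, at a cost polylogarithmic in $1/\delta'$. We use $\tilde O(1)$ such events, each with fresh randomness, and take a union bound. We use three standard tools.

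**(T1) Sparse sketches** [CNW16, C16]. For $k\ge1$ there is a random matrix $S$ with $\tilde O(k)$ rows and $\tilde O(1)$ nonzeros per column, each of magnitude at most $1$, with the following property. For any fixed $Q$ with $\|Q\|\le1$ and $\|Q\|_F^2\le k$, whp $\|Q^\top S^\top SQ-Q^\top Q\|\le\frac12$.

Take $Q=Z(Z^\top Z+\mu)^{-1/2}$. If $\sum_j\sigma_j(Z)^2/(\sigma_j(Z)^2+\mu)\le k$, then whp

$$\tfrac12(Z^\top Z+\mu)\preceq Z^\top S^\top SZ+\mu\preceq\tfrac32(Z^\top Z+\mu).$$

**(T2) Norm estimation.** By the Johnson–Lindenstrauss lemma, multiplying a real or complex matrix by $\tilde O(1)$ random vectors gives all its squared row norms within a factor $2$, whp. By the power method, $\tilde O(1)$ products give the norm of a symmetric matrix to any fixed relative accuracy, whp.

**(T3) Randomized Kaczmarz** [SV09]. Let $M$ be invertible. To solve $Mx=b$, start at $0$ and repeatedly project onto one equation, chosen with probability proportional to its squared row norm. After $t$ steps the expected squared error is at most $(1-\sigma_{\min}(M)^2/\|M\|_F^2)^t\|x\|^2$.

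## 3. A low-rank splitting

Fix $\theta=1/100$ and $\mu=\theta^2$. For $B\in\mathbb R^{s_1\times s_2}$ let $s=s_1+s_2$ and

$$M_\nu=\begin{pmatrix}\nu I&B^\top\\B&-\nu I\end{pmatrix},\qquad M=M_\theta.$$

Note that $M_\nu^2=\operatorname{diag}(B^\top B+\nu^2,\ BB^\top+\nu^2)$.

**Lemma 4.** Let $\rho=\mathrm{nnz}(B)+s$ and $\xi>0$. Whp we can construct a routine for multiplying by a fixed symmetric matrix $Y$ with $\|Y-M^{-1}\|\le\xi$. The costs are either

- (a) $\tilde O(s^\omega)$ for setup and $O(s^2)$ per product, or
- (b) $\tilde O(\rho+\sqrt{\rho s}\,\|B\|_F)$ for setup and per product.

*Proof.* For (a), invert $M^2$ and multiply by $M$.

For (b), let $\nu=\max(\theta,\sqrt{s/\rho}\,\|B\|_F)$. Draw and fix the indices for $\tilde O(\|M_\nu\|_F^2/\nu^2)$ Kaczmarz steps on $M_\nu$. The output is a linear function $\Lambda$ of the right-hand side. Summing (T3) over basis vectors and using Markov's inequality gives $\|I-\Lambda M_\nu\|\le\frac12$ whp.

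By the Chernoff bound, whp each row of squared norm $\nu^2+a$ is used $\tilde O(1+a/\nu^2)$ times. So a product with $\Lambda$ costs $\tilde O(\rho+s\|B\|_F^2/\nu^2)=\tilde O(\rho)$. Running the transposed steps in reverse order applies $\Lambda^\top$ at the same cost.

Since $(\theta/\nu)^2M_\nu^2\preceq M^2\preceq M_\nu^2$, the matrix $\Lambda M^2\Lambda^\top$ has spectrum in $[\theta^2/(4\nu^2),9/4]$. Chebyshev approximation gives a polynomial $p$ of degree $\tilde O(\nu/\theta)$ with $|xp(x)-1|\le\xi'$ on this interval. Then $Z=\Lambda^\top p(\Lambda M^2\Lambda^\top)\Lambda$ lies between $(1-\xi')M^{-2}$ and $(1+\xi')M^{-2}$. Take $Y=(MZ+ZM)/2$ and $\xi'=\xi\mu/\|M\|_F$. ∎

**Lemma 5.** In time $\tilde O(N+\mathcal P+\mathcal T)$ we can whp compute:

- integers $s,m$ with $\max(s,r)\le m=\tilde O(r)$;
- a matrix $U\in\mathbb R^{(n+d+s)\times s}$ with $\tilde O(N)$ nonzeros;
- a routine of cost $\tilde O(\mathcal T)$ for multiplying by a symmetric $Y\in\mathbb R^{s\times s}$.

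Moreover, the matrices

$$X=\begin{pmatrix}0&A\\A^\top&0\end{pmatrix}\oplus0_s,\qquad W=UY,\qquad E=X-UYU^\top$$

satisfy

$$\|Y\|\le101,\qquad \tfrac19I\preceq W^\top W\preceq9I,\qquad\|E\|\le\tfrac14,\qquad\|E\|_F^2\le\tfrac m{64}.\tag{3}$$

*Proof.* First suppose we know a number $k\ge r/\mu$.

*Construction.* Draw $S$ from (T1) with parameter $k$, and let $R=SA$ have $s_1$ rows. Since $\sum_j\lambda_j/(\lambda_j+\mu)\le r/\mu$, whp

$$A(R^\top R+\mu)^{-1}A^\top\preceq2I,\qquad R(A^\top A+\mu)^{-1}R^\top\preceq\tfrac32I.\tag{4}$$

By interlacing, appending $s_1$ rows to $A$ increases the sum in (T1) by at most $s_1$. Draw $T^\top$ from (T1) with parameter $k+s_1$, and put $C=AT$ and $B=RT$. Whp $\frac12\Sigma\preceq\tilde\Sigma\preceq\frac32\Sigma$, where

$$\Sigma=\binom AR\binom AR^{\!\top}+\mu,\qquad\tilde\Sigma=\binom CB\binom CB^{\!\top}+\mu.$$

Let $U_0=\operatorname{diag}(C,R^\top)$ and $U=\binom{U_0}{\theta I_s}$. Form $M$ from $B$ as above.

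*Conditioning.* The Schur complement of $\Sigma$ onto its first block is $\mu(I+A(R^\top R+\mu)^{-1}A^\top)$. The other Schur complements of $\Sigma$ and $\tilde\Sigma$ have the same form. Schur complements are monotone in the semidefinite order, so (4) gives

$$I+C(B^\top B+\mu)^{-1}C^\top\preceq\tfrac92I,\qquad I+B(C^\top C+\mu)^{-1}B^\top\preceq\tfrac{15}4I.\tag{5}$$

Hence $\frac4{15}(B^\top B+\mu)\preceq C^\top C+\mu\preceq\frac92(B^\top B+\mu)$. The lower diagonal blocks of $\Sigma$ and $\tilde\Sigma$ give

$$\tfrac23(BB^\top+\mu)\preceq RR^\top+\mu\preceq2(BB^\top+\mu).\tag{6}$$

Since $U^\top U=\operatorname{diag}(C^\top C+\mu,RR^\top+\mu)$, we get $\frac14M^2\preceq U^\top U\preceq5M^2$. So the singular values of $UM^{-1}$ lie in $[\frac12,\sqrt5]$.

*The remainder.* Let $\Xi=CB^\top(BB^\top+\mu)^{-1}$. Then

$$U_0M^{-1}U_0^\top=\begin{pmatrix}\theta C(B^\top B+\mu)^{-1}C^\top&\Xi R\\(\Xi R)^\top&-\theta R^\top(BB^\top+\mu)^{-1}R\end{pmatrix}.$$

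By (5) and (6), the diagonal blocks have norm at most $3.5\theta$. The matrix $[I,-\Xi]\,\tilde\Sigma\,[I,-\Xi]^\top$ is the Schur complement of $\tilde\Sigma$ onto its first block. Therefore

$$(A-\Xi R)(A-\Xi R)^\top\preceq[I,-\Xi]\,\Sigma\,[I,-\Xi]^\top\preceq2\cdot\tfrac92\mu I,$$

and $\|A-\Xi R\|\le3\theta$. The remaining blocks of $UM^{-1}U^\top$ are $\theta U_0M^{-1}$, its transpose, and $\theta^2M^{-1}$. The first two have norm at most $\sqrt5\,\theta$, and the last has norm at most $\theta$. Thus

$$\|X-UM^{-1}U^\top\|\le(6.5+\sqrt5)\theta<0.09.$$

Take $Y$ from Lemma 4 with $\xi=0.01/(1+\|U\|_F^2)$. Then $\|Y\|\le101$, $\|E\|\le0.1$, and the singular values of $W$ lie in $[0.49,2.25]$.

*Cost.* The matrices $R$, $C$ and $B$ have $\tilde O(N)$ nonzeros and are computed in $\tilde O(N)$ time. Take the trace of $R^\top R\preceq\frac32(H+\mu)$ over the row space of $R$, and then the trace of (6). This gives $\|B\|_F^2\le3(F+s)$. For $k=O(r)$ we have $s=\tilde O(r)$ and $\rho=\tilde O(\min(N,r^2))$, so Lemma 4 gives the stated costs.

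*Choosing $k$.* Try $k=1,2,4,\dots$, discarding a trial if $\|B\|_F^2>3(F+s)$. Otherwise use (T2) to estimate the norms of $E$, $W^\top W$ and $9I-W^\top W$. Accept if the estimates certify the second and third conditions in (3). The bounds above have constant slack, so whp we accept no later than the first $k\ge r/\mu$.

*Choosing $m$.* Since $X-E$ has rank at most $s$, we have $\sigma_{j+s}(E)\le\sigma_j(X)$ and $\sigma_{j+s}(X)\le\sigma_j(E)$. Also $2r\le\sum_j\min(1,\sigma_j(X)^2)\le4r$. Together with $\|E\|\le 1$, these give

$$\|E\|_F^2\le s+4r,\qquad 2r\le s+\|E\|_F^2.$$

Use (T2) to find $\hat e$ within a factor $2$ of $\|E\|_F^2$, and set $m=s+\lceil128\hat e\rceil$. ∎

## 4. The reduced matrix

Let $\beta=1/128$. For complex $z$ with $|z|=1$, put

$$G_z=(E-z)^{-1}=-\sum_{t\ge0}z^{-t-1}E^t,\qquad K_z=\beta\,(Y+W^\top G_zW).$$

By (3), $\|G_z\|\le\frac43$ and $\sigma_{\min}(G_zW)\ge\frac4{15}$. Choose $L=O(\log(2/\gamma))$ so that

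$$K=\beta\Big(Y-\sum_{t=0}^LW^\top E^tW\Big)$$

satisfies $\|K-K_1\|\le\gamma/8$. The matrix $K$ is real symmetric, and $\|K\|\le\beta(101+12)\le1$. A product with $K$ costs $\tilde O(N+\mathcal T)$.

Write $\operatorname{Im}\Delta=(\Delta-\Delta^*)/2i$.

**Lemma 6.**

1. Let $z=e^{i\phi}$ with $\gamma/4\le\phi\le\pi/2$, and let $\Delta=K_z-K$. Then $\|\Delta\|\le\phi$ and $\operatorname{Im}\Delta\succeq c_0\phi I$, where $c_0=10^{-4}$. Moreover,
$$(X-z)^{-1}=G_z-\beta\,G_zWK_z^{-1}W^\top G_z.\tag{7}$$
2. For $\gamma\le\tau\le1$, we have $\operatorname{tr}(|K|+\tau)^{-1}=O(s+D(\tau))$.

*Proof.* (1) The identity $G_z-G_1=(z-1)G_zG_1$ gives $\|K_z-K_1\|\le16\beta\phi$. So $\|\Delta\|\le\phi/8+\gamma/8\le\phi$. Next,

$$\operatorname{Im}\Delta=\operatorname{Im}K_z=\beta\sin\phi\;W^\top G_z^*G_zW\succeq\beta\,\tfrac{2\phi}{\pi}\big(\tfrac4{15}\big)^2I\succeq c_0\phi I.$$

In particular $K_z$ is invertible. Since $W=UY$ is injective, $Y$ is invertible and $X=E+WY^{-1}W^\top$. Equation (7) is then the Woodbury identity.

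(2) For $y\in\mathbb R^s$ let $x=G_1Wy$. Then $\|x\|\ge\frac4{15}\|y\|$ and

$$(X-I)x=Wy+UW^\top G_1Wy=\beta^{-1}UK_1y.$$

Since $X-E=UW^\top$, we have $U=(X-E)W(W^\top W)^{-1}$. Hence $\|(I+|X|)^{-1}U\|\le\frac54\cdot3$. The symmetric matrix $\Theta=(I+|X|)^{-1}(X-I)$ therefore satisfies

$$\frac{\|\Theta x\|}{\|x\|}\le\frac{15}\beta\cdot\frac{\|K_1y\|}{\|y\|}\qquad(y\ne0).$$

By the min–max principle, for $j\le s$ the $j$-th smallest singular value of $\Theta$ is at most $15/\beta$ times that of $K_1$.

An eigenvalue $\sqrt{\lambda_j}$ of $X$ with $\lambda_j\in[\frac14,4]$ gives a singular value of $\Theta$ that is at least $|\lambda_j-1|/9$. Every other eigenvalue of $X$ gives a singular value at least $\frac13$. So the sum of $1/(\sigma+\tau)$ over the $s$ smallest singular values $\sigma$ of $\Theta$ is at most $3s+36D(\tau)$.

This proves the claim for $K_1$. Since $\|K-K_1\|\le\tau/8$, Weyl's inequality gives it for $K$. ∎

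## 5. Sampling the reduced matrix

**Lemma 7.** Let $Z$ be a complex matrix with $s$ rows and $\tilde O(s)$ columns, and let $v>0$. After $\tilde O(1)$ products with $Z$ and $\tilde O(N+\mathcal T)$ further time, whp we can sample random matrices $\hat K$ such that

$$\mathbb E\hat K=K,\qquad\mathbb E\|Z^*(\hat K-K)x\|^2\le v\|x\|^2\quad\text{for all }x\in\mathbb C^s.$$

Drawing $\hat K$ and multiplying it by a vector costs $\tilde O\big(\mathcal T\,(1+\|Z\|_F^2/(rv))\big)$.

*Proof.* Define scores $\ell_j=\sum_{t=0}^L\|e_j^\top E^tWZ\|^2$. By (3), $\sum_j\ell_j\le10\|Z\|_F^2$. Use (T2) to estimate all $\ell_j$, all $\|Ee_j\|^2$, and $\|Z\|_F^2$.

Let $p$ be the average of the uniform distribution and the two distributions proportional to the estimates of $\ell_j$ and $\|Ee_j\|^2$. Then $p_j>0$ and

$$\|Ee_j\|^2/p_j\le12\|E\|_F^2\le3m/16,\qquad\ell_j/p_j\le120\|Z\|_F^2.\tag{8}$$

Draw $m$ independent indices $j$ from $p$, and let $\Omega$ be the average of the matrices $e_je_j^\top/p_j$. Then $\mathbb E\Omega=I$. For a fixed matrix $Q$ and vector $u$,

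$$\mathbb E\|Q(\Omega-I)u\|^2\le\frac1m\sum_j\frac{\|Qe_j\|^2|u_j|^2}{p_j}.\tag{9}$$

In particular, $\mathbb E\|E\Omega u\|^2\le(\frac1{16}+\frac3{16})\|u\|^2=\frac14\|u\|^2$.

*The estimator.* Take independent copies $\Omega_0,\dots,\Omega_L$ and define

$$u^{(L)}=Wx,\qquad u^{(t)}=Wx+E\,\Omega_{t+1}u^{(t+1)},\qquad\tilde Kx=\beta\big(Yx-W^\top\Omega_0u^{(0)}\big).$$

By induction and Minkowski's inequality, $(\mathbb E\|u^{(t)}\|^2)^{1/2}\le2\|Wx\|\le6\|x\|$. Unrolling the recursion gives

$$(\tilde K-K)x=-\beta\sum_{t=0}^LW^\top E^t(\Omega_t-I)u^{(t)}.$$

Conditioned on $\Omega_{t+1},\dots,\Omega_L$, term $t$ has mean zero and all later terms are fixed. So $\mathbb E\tilde K=K$, and the cross terms in the second moment vanish. By (8) and (9),

$$\mathbb E\|Z^*(\tilde K-K)x\|^2\le(L+1)\,\beta^2\,\frac{120\|Z\|_F^2}m\cdot36\|x\|^2\le\frac{(L+1)\|Z\|_F^2}{m}\|x\|^2.$$

Let $\hat K$ be the average of $O(1+(L+1)\|Z\|_F^2/(mv))$ independent copies of $\tilde K$. This gives the required variance.

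*Cost.* Since $m\ge r$, it suffices to show that one copy costs $\tilde O(\mathcal T)$. We need $u^{(t)}$ only on the at most $m$ indices sampled by $\Omega_t$. For index sets $\mathcal I,\mathcal J$ of size at most $m$,

$$W_{\mathcal I,:}=U_{\mathcal I,:}Y,\qquad E_{\mathcal I,\mathcal J}=X_{\mathcal I,\mathcal J}-U_{\mathcal I,:}\,Y\,(U_{\mathcal J,:})^\top.$$

Store the rows of $X$ and $U$ as sorted lists. Each submatrix of $X$ or $U$ above has at most $m$ rows and $m$ columns. It can be extracted and applied in time $\tilde O(\min(N,m^2))=\tilde O(\mathcal T)$, by scanning rows or by binary search, whichever is cheaper. One copy uses $O(L+1)$ such products and $O(L+1)$ products with $Y$. ∎

## 6. Nested averaging

The next lemma describes the mean behaviour of our iteration on a single eigenvector.

**Lemma 8.** Let $0<\alpha\le\frac1{10}$, let $w_0\in\mathbb C$ satisfy $|w_0|\le1$, and put

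$$w_{j+1}=w_j\big(\alpha+(1-\alpha)w_j\big).$$

Then $|w_j|$ is nonincreasing. If $j\le1/\alpha$ and $2^j|1-w_0|\ge2^{10}/\alpha^2$, then $|w_j|\le\alpha$.

*Proof.* Monotonicity is immediate. Put

$$a_t=|1-w_t|,\qquad j_1=\lceil\log_2(4/a_0)\rceil,\qquad j_2=\lceil\log_2(22/\alpha^2)\rceil.$$

Then $2^{j_1+j_2+1}\le704/(a_0\alpha^2)$, so $j_1+j_2+1\le j$. For $t\le1/\alpha$, Bernoulli's inequality gives $(2-\alpha)^t\ge2^{t-1}$.

*The sequence moves away from $1$.* We have $1-w_{t+1}=(1-w_t)(1+(1-\alpha)w_t)$, so $a_{t+1}\ge a_t(2-\alpha-a_t)$. Suppose $a_t\le\frac12$ for all $t\le j_1$. Then for these $t$,

$$\frac1{a_{t+1}}\le\frac1{2-\alpha}\Big(\frac1{a_t}+\frac1{2-\alpha-a_t}\Big)\le\frac1{2-\alpha}\Big(\frac1{a_t}+1\Big).$$

It follows that $1/a_{j_1}\le2^{1-j_1}/a_0+1/(1-\alpha)<2$, a contradiction. So $a_t>\frac12$ for some $t\le j_1$.

*The modulus then decays.* For this $t$,

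$$|w_{t+1}|^2\le|\alpha+(1-\alpha)w_t|^2=\alpha+(1-\alpha)|w_t|^2-\alpha(1-\alpha)a_t^2\le1-\tfrac14\alpha(1-\alpha).$$

Hence $|w_{t+1}|\le1-\alpha/11$. If $b<1$ is the modulus of one term and $b'$ that of the next, then $b'\le b(\alpha+(1-\alpha)b)$. Therefore

$$\frac{b'}{1-b'}\le\frac b{1-b}\cdot\frac{\alpha+(1-\alpha)b}{1+(1-\alpha)b}\le\frac1{2-\alpha}\cdot\frac b{1-b}.$$

After $j_2$ further steps the modulus is at most $(11/\alpha)\,2^{1-j_2}\le\alpha$. ∎

**Lemma 9.** Let $K$ be any real symmetric $s\times s$ matrix with $\|K\|\le1$, and let $0<\tau\le1$. Let $J$ be the least positive integer with $2^J\ge2^{12}J^2/\tau$, and put $v=2^{-15}J^{-4}$. Suppose $\mathbb E\hat K=K$ and

$$\mathbb E\big\|(|K|+\tau)^{-1/2}(\hat K-K)x\big\|^2\le v\|x\|^2\quad\text{for all }x\in\mathbb C^s.\tag{10}$$

Then for any $\xi>0$ we can whp construct a fixed linear map $V$ with $\|V-(K+i\tau)^{-1}\|\le\xi$. Applying $V$ uses $\tilde O(1)$ products with $K$, $\tilde O(1/\tau)$ products with stored samples of $\hat K$, and $\tilde O(s/\tau)$ other operations.

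*Proof.* Note that $10\le J=O(\log(2/\tau))$ and $2^J=O(J^2/\tau)$. Set $\alpha=1/J$.

*The iteration.* Given $b\ne0$, let $u_\star=(K+i\tau)^{-1}b$. Compute $g=-\frac i2(I+\frac i2K)b$ with one exact product. Define random affine maps by

$$\Phi_0(u)=u+\tfrac i2(\hat K'+i\tau)(I+\tfrac i2\hat K'')u+g,$$

$$\Phi_{j+1}(u)=\alpha y+(1-\alpha)\Phi_j'(y),\qquad\text{where }y=\Phi_j(u).$$

Primes denote independent copies. Evaluating $\Phi_J$ uses $2^{J+1}$ samples of $\hat K$.

*The mean.* For $x\in[-1,1]$ let

$$w_0(x)=1+\tfrac i2(x+i\tau)(1+\tfrac i2x)=1-\tfrac\tau2-\tfrac{x^2}4+\tfrac{ix}2(1-\tfrac\tau2).$$

Then $|w_0(x)|^2\le(1-x^2/4)^2+x^2/4\le1$ and $|1-w_0(x)|\ge(|x|+\tau)/4$. Define $w_j(x)$ as in Lemma 8. Since $g=(I-w_0(K))u_\star$, induction gives

$$\mathbb E\Phi_j(u)=u_\star+w_j(K)(u-u_\star).$$

For $\eta\in\{\tau,2\tau,4\tau,\dots\}$ with $\eta\le2$, let $\Pi_\eta$ be the spectral projector of $K$ for $\{x:\eta\le|x|+\tau<2\eta\}$. There are at most $J$ such projectors, and they sum to $I$. Lemma 8 gives $\|w_j(K)\|\le1$ and

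$$\|\Pi_\eta w_j(K)\|\le\alpha\qquad\text{if }j\le J\text{ and }2^j\ge2^{12}J^2/\eta.\tag{11}$$

In particular $\|w_J(K)\|\le\alpha$.

*The noise.* Define

$$\zeta_j(u)=\Phi_j(u)-\mathbb E\Phi_j(u),\qquad q(u)=\|u-u_\star\|^2+\|u_\star\|^2,$$

$$v_{j,\eta}=\sup_u\frac{\mathbb E\|\Pi_\eta\zeta_j(u)\|^2}{q(u)},\qquad v_j=\sum_\eta v_{j,\eta}.$$

At level $0$,

$$\zeta_0(u)=\tfrac i2(\hat K'-K)(I+\tfrac i2\hat K'')u-\tfrac14(K+i\tau)(\hat K''-K)u.$$

The first term has mean zero given $\hat K''$. Hypothesis (10) gives $\mathbb E\|\Pi_\eta(\hat K-K)x\|^2\le2\eta v\|x\|^2$ and $\mathbb E\|(I+\frac i2\hat K'')u\|^2\le2\|u\|^2$. Since $\Pi_\eta$ commutes with $K$, we get $\mathbb E\|\Pi_\eta\zeta_0(u)\|^2\le\frac54\eta v\|u\|^2$. As $\|u\|^2\le2q(u)$,

$$v_{0,\eta}\le3\eta v.$$

At higher levels,

$$\zeta_{j+1}(u)=\big(\alpha+(1-\alpha)w_j(K)\big)\zeta_j(u)+(1-\alpha)\zeta_j'(y).$$

The second term has mean zero given $y$, and $\mathbb Eq(y)\le(1+v_j)q(u)$. Hence

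$$v_{j+1,\eta}\le\Big[\big\|\Pi_\eta\big(\alpha+(1-\alpha)w_j(K)\big)\big\|^2+(1-\alpha)^2(1+v_j)\Big]v_{j,\eta}.$$

We show by induction that $v_j\le\alpha$ for all $j\le J$. While this holds, the bracket is at most $2$. By (11), it is at most $4\alpha^2+1-\alpha\le1$ once $2^j\ge2^{12}J^2/\eta$. So the product of all brackets so far is at most $2^{13}J^2/\eta$. This gives

$$v_{j+1}\le\sum_\eta\frac{2^{13}J^2}\eta\cdot3\eta v\le3\cdot2^{13}J^3v\le\alpha.$$

The same bound covers $v_0$, which completes the induction.

*Refinement.* Combining the mean and the noise,

$$\mathbb E\|\Phi_J(0)-u_\star\|^2\le(\alpha^2+2\alpha)\|u_\star\|^2\le\tfrac14\|u_\star\|^2.$$

For fixed samples, $b\mapsto\Phi_J(0)$ is a linear map $\hat V$. Start from $y=0$ and repeat $y\leftarrow y+\hat V(b-(K+i\tau)y)$ for $t$ rounds, with an independent $\hat V$ in each round. The resulting linear map $V$ satisfies

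$$\mathbb E\|V-(K+i\tau)^{-1}\|_F^2\le4^{-t}s/\tau^2.$$

Take $t=\tilde O(1)$ and apply Markov's inequality. ∎

## 7. Resolvents

Return to the matrix $K$ of Section 4. Fix a power of two $\tau\in[\gamma,1]$ and put

$$\mathcal C_\tau=N+\frac{\mathcal T D(\tau)}{r\tau}.$$

This quantity decreases as $\tau$ increases. By (1), it is at least $N+\mathcal T/2$.

**Lemma 10.** Let $0<\xi\le\frac1{10}$. In time $\tilde O(\mathcal C_\tau)$ we can whp construct, for every power of two $\eta\in[\tau,2^{14}]$, a linear map $V_\eta$ with $\|V_\eta-(K+i\eta)^{-1}\|\le\xi$. Each can be applied in time $\tilde O(\mathcal C_\tau)$.

*Proof.* For $\eta\ge2$, truncate the Neumann series. We then treat $\sigma=1,\frac12,\dots,\tau$ in turn.

Let $Z$ be the block row with blocks $\sqrt\eta\,V_\eta$ for $\eta\in\{2\sigma,4\sigma,\dots,2\}$. For these $\eta$, the singular values of $(K+i\eta)^{-1}$ are at least $1/\sqrt5$. So $V_\eta V_\eta^*$ is within a factor $2$ of $(K^2+\eta^2)^{-1}$ in the semidefinite order.

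For $|x|\le1$ and $a=|x|+\sigma$, we have

$$\frac1{4a}\le\sum_\eta\frac\eta{x^2+\eta^2}\le\frac6a.$$

For the lower bound, keep one term with $\eta\in[a,2a]$. For the upper bound, use $x^2+\eta^2\ge\max(\eta^2,a^2/2)$ and sum two geometric series. Consequently,

$$\tfrac18(|K|+\sigma)^{-1}\preceq ZZ^*\preceq12\,(|K|+\sigma)^{-1}.$$

Lemma 6(2) and (1) now give $\|Z\|_F^2=\tilde O(D(\sigma))$.

Let $v$ be the constant of Lemma 9 at shift $\sigma$, and apply Lemma 7 with this $Z$ and variance $v/8$. The resulting estimator satisfies (10) and costs $\tilde O(\mathcal TD(\sigma)/r)$ per product. Lemma 9 then gives $V_\sigma$, with application cost $\tilde O(\mathcal C_\sigma)$.

The earlier maps are used only $\tilde O(1)$ times, to compute sampling probabilities. Applying $V_\sigma$ does not call them. So the costs of the levels add. ∎

**Proposition 11.** Let $z=e^{i\phi}$ with $\gamma/4\le\phi\le\pi/2$. Within time (2), we can whp construct and apply a linear map that is within $\epsilon$ of $(H-z^2)^{-1}$ in operator norm.

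*Proof.* The $d\times d$ diagonal block of $(X-z)^{-1}$ indexed by the columns of $A$ equals $z(H-z^2)^{-1}$. So by (7) it suffices to approximate $G_z$ and $K_z^{-1}$. Truncating the series for $G_z$ gives accuracy $\xi$ at cost $\tilde O(N+\mathcal T)$ per product.

Let $\eta$ be the least power of two with $\eta\ge\max(\tau,\phi/c_0)$. Then $\eta\le2^{14}$ and $\eta/\phi=O(\tau/\gamma)$. With $\Delta$ as in Lemma 6, every unit vector $y$ satisfies

$$\|(i\eta-\Delta)y\|^2\le\eta^2-2c_0\eta\phi+\phi^2\le\eta^2(1-c_0\phi/\eta).$$

Hence $\Psi=(K+i\eta)^{-1}(i\eta-\Delta)$ has norm at most $1-\Omega(\gamma/\tau)$. Since $K_z=(K+i\eta)(I-\Psi)$,

$$K_z^{-1}=\sum_{t\ge0}\Psi^t\,(K+i\eta)^{-1}.$$

Keep $\tilde O(\tau/\gamma)$ terms. Substitute $V_\eta$ for $(K+i\eta)^{-1}$ and the truncated series for $G_z$.

These substitutions change $\Psi$ by $O(\xi/\gamma)$. If $\xi$ is below a small constant times $\gamma^2$, the perturbed $\Psi$ is still a contraction. All other factors have norm $O(1/\gamma)$, so by telescoping the total error is $\tilde O(\xi\gamma^{-O(1)})$. A polynomially small $\xi$ therefore suffices.

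Including Lemma 5, the time is $\tilde O(\mathcal P+(\tau/\gamma)\,\mathcal C_\tau)$, which is (2). ∎

## 8. Proof of Theorem 1

**Projection.** We use the change of variable of [AL17], with an elementary substitute for the Zolotarev function of [JS19]. For $h\ge0$ put

$$y=\frac{h-1}{h+1},\qquad g(h)=\frac14\sum_\eta\frac{\eta y}{y^2+\eta^2},$$

where $\eta$ ranges over the powers of two in $[\gamma/3,1]$.

Each summand has the sign of $h-1$ and magnitude at most $\min(\eta/|y|,|y|/\eta)$. So $|g|\le1$. If $|h-1|\ge\gamma$, then $|y|\ge\gamma/3$ and some $\eta$ lies in $[|y|,2|y|]$. That summand has magnitude at least $\frac25$, so $|g(h)|\ge\frac1{10}$.

With $z=e^{i\arctan\eta}$ we have $z^2=(1+i\eta)/(1-i\eta)$ and

$$\frac y{y^2+\eta^2}=\operatorname{Re}\frac1{y-i\eta}=\operatorname{Re}\Big[\frac1{1-i\eta}\Big(1+\frac{1+z^2}{h-z^2}\Big)\Big].$$

Since $\arctan\eta\ge\gamma/4$, Proposition 11 gives a real linear map $\tilde g$ with $\|\tilde g-g(H)\|\le\xi$, for any chosen $\xi\in(0,1)$.

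For odd $t$, consider the majority polynomial

$$p(x)=\sum_{j>t/2}\binom tj\Big(\frac{1+x}2\Big)^j\Big(\frac{1-x}2\Big)^{t-j}.$$

It maps $[-1,1]$ into $[0,1]$. By Hoeffding's inequality, it is within $e^{-t/200}$ of $\mathbf 1_{x>0}$ when $\frac1{10}\le|x|\le1$. For a suitable $t=O(\log(2/\epsilon))$, the function $p\circ g$ is thus uniformly within $\epsilon/2$ of an admissible $f$.

The absolute values of the coefficients of $p$ sum to at most $2^t$. Hence $\|p(\tilde g)-p(g(H))\|\le t4^t\xi$. Take $\xi=\epsilon/(2t4^t)$ and output $p(\tilde g)v$. The time is (2).

**Regression.** We follow the reduction of [FMMS16]. With $f$ as above and $t=\lceil\log_2(2/\epsilon)\rceil$, let

$$x^\circ=\sum_{j=1}^t(H+I)^{-j}f(H)A^\top b.$$

Then $(I-P_{1-\gamma})x^\circ=0$. Also $Ax^\circ=\varphi(AA^\top)b$, where $\varphi(h)=(1-(1+h)^{-t})f(h)$. The function $\varphi$ takes values in $[0,1]$ and is at least $1-\epsilon/2$ for $h\ge1+\gamma$. Therefore

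$$\|Ax^\circ-b\|\le\min_y\|AP_{1+\gamma}y-b\|+\tfrac\epsilon2\|b\|.$$

The matrix $(H+I)^{-1}$ is the case $z=i$ of Proposition 11. Approximating it and $f(H)$ to accuracy $\xi\le1/t$ changes $x^\circ$ by $O(t^2\sqrt\kappa\,\xi)\|b\|$. Multiplying by $A$, or undoing the rescaling, loses another factor $O(\sqrt\kappa)$. So it suffices to take $\xi$ a small constant times $\epsilon/(t^2\kappa)$. The time is again (2). ∎

## 9. Proofs of the corollaries

**Proof of Corollary 2.** Use $D(\tau)\le2r/\tau$.

In (b), if $N\ge rF$, take $\tau=\max(\gamma,\sqrt{rF/N})$. This gives $\tilde O(N+\sqrt{NrF}/\gamma)$. If $N<rF$, take $\tau=1$. This gives $\tilde O((N+\sqrt{NrF})/\gamma)=\tilde O(\sqrt{NrF}/\gamma)$.

In (a), take $\tau=\max(\gamma,r/\sqrt N)$ if $N\ge r^2$, and $\tau=1$ otherwise. The last inequality of the corollary follows from $\sqrt N\,r/\gamma\le N+r^2/\gamma^2$. ∎

**Proof of Corollary 3.** Let $r_0$ be the value of $r$ at threshold $\lambda_0$, and let $\lambda$ be uniform in $[\lambda_0,2\lambda_0]$. Then $r_0/2\le r\le r_0$.

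(1) An eigenvalue outside $[\lambda_0/2,4\lambda_0]$ satisfies $|\lambda_j-\lambda|\ge(\lambda_j+\lambda)/3$. Such eigenvalues contribute at most $3r_0$ to $D(\gamma)$ in total. At most $3r_0$ eigenvalues lie inside the interval, and each contributes in expectation at most

$$\int_{\lambda_0}^{2\lambda_0}\frac{4\,d\lambda}{|\lambda_j-\lambda|+\gamma\lambda_0}\le8\ln(1+1/\gamma).$$

By Markov's inequality, $D(\gamma)=O(r\log(2/\gamma))$ with probability at least $0.995$. Apply Theorem 1 with $\tau=\gamma$.

(2) Let $c=10^{-4}$. Call $\lambda$ bad if some eigenvalue satisfies $|\lambda_j-\lambda|\le c\lambda/r$. Only the at most $3r_0$ eigenvalues in $[\lambda_0/2,4\lambda_0]$ can do so, each with probability at most $8c/r_0$. So $\lambda$ is bad with probability at most $24c<0.005$.

By the calculation in (1), with probability at least $0.99$ the threshold is not bad and $D(c/r_0)=\tilde O(r)$. Fix such a threshold. Compute $m$ by Lemma 5 and set $\gamma=c/m\le c/r$.

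No eigenvalue lies in $[(1-\gamma)\lambda,(1+\gamma)\lambda]$, so every admissible $f$ has $f(H)=P_\lambda$. Since $\lambda$ is not bad,

$$D(\gamma)\le2D(c/r)\le2D(c/r_0)=\tilde O(r).$$

Theorem 1(a) with $\tau=\gamma$ and $\omega=3$ gives time $\tilde O(N+r^3+r^2m)=\tilde O(N+r^3)$. ∎
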